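\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathbf{I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the existence of frames near the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bownik and van Velthoven that reproducing kernel Hilbert spaces on metric measure spaces admit frames with Beurling density arbitrarily close to one, and that such frames can be extracted from any given frame. The proof rests on the fact that the inner product of a frame vector with its canonical dual cannot decrease when other vectors are deleted. It needs no regularization of densities, no doubling condition and no homogeneous approximation property, and it bounds the upper density of the subframe by $1+\ve$.
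\end{abstract}

\maketitle

\section{Introduction}
Consider a reproducing kernel Hilbert space $\Hs\subseteq L^2(\R^n)$ with kernels $\{k_x\}_{x\in\R^n}$. Stable sampling of $\Hs$ on a set $\Lambda\subseteq\R^n$ means that $\{k_\lambda\}_{\lambda\in\Lambda}$ is a \emph{frame}: for some $0<A\le B<\infty$,
\[
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,k_\lambda\rangle|^2\le B\|f\|^2\quad\text{for all}\quad f\in\Hs .
\]
Landau \cite{landau} showed that for Paley--Wiener spaces such a set must have at least a certain critical density. This paper concerns the converse problem of finding frames whose density barely exceeds the critical one. In this introduction we state the results on $\R^n$; they are proved on metric measure spaces.

\subsection{Necessary density conditions}
The size of $\Lambda$ is measured by the Beurling densities
\begin{equation}\label{eq:densities}
D_0^-(\Lambda)=\liminf_{r\to\infty}\inf_x\frac{\#(\Lambda\cap B_r(x))}{\mu_0(B_r(x))},\qquad
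D_0^+(\Lambda)=\limsup_{r\to\infty}\sup_x\frac{\#(\Lambda\cap B_r(x))}{\mu_0(B_r(x))},
\end{equation}
where $d\mu_0(y)=\|k_y\|^2\,dy$. F\"uhr, Gr\"ochenig, Haimi, Klotz and Romero \cite{fghkr} proved that a frame of kernels has $D_0^-(\Lambda)\ge1$ under three hypotheses. The first two are the \emph{diagonal condition} and \emph{weak localization},
\begin{equation}\label{eq:intro}
0<\inf_x\|k_x\|\le\sup_x\|k_x\|<\infty,\qquad
\lim_{r\to\infty}\sup_x\int_{\R^n\setminus B_r(x)}|k_x(y)|^2\,dy=0 .
\end{equation}
The third is the \emph{homogeneous approximation property}, recalled in Section~\ref{sec:measure}.

\subsection{Frames near the critical density}
Under the same three hypotheses, Bownik and van Velthoven \cite[Theorem 1.2]{bvv} showed that the constant $1$ cannot be improved. This had been known in special cases, among them localized Gabor systems \cite{bcl} and weighted Fock spaces \cite{ghor}. Their theorem is also the starting point for their construction of Riesz sequences near the critical density \cite{bvv2}. We prove it without the third hypothesis.

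\begin{theorem}\label{thm:intro1}
If the kernels of $\Hs\subseteq L^2(\R^n)$ satisfy \eqref{eq:intro} and $\ve>0$, then $\Hs$ has a frame $\{k_\lambda\}_{\lambda\in\Lambda}$ with $D_0^+(\Lambda)\le1+\ve$.
\end{theorem}

The general version, Theorem~\ref{thm:main}, contains \cite[Theorem 5.4]{bvv} together with its assertion on frame bounds. Exponential frames on unbounded sets and Gabor frames with arbitrary windows, which require additional arguments in \cite{bvv}, are special cases of Theorem~\ref{thm:intro1}.

\subsection{Frame redundancy}
Balan and Landau \cite{bl} measure the redundancy of a frame by averaging the inner products of its vectors with their canonical duals, and ask whether the redundancy can be brought close to one by deleting vectors. For frames of kernels this is answered by the following theorem.

\begin{theorem}\label{thm:intro2}
If the kernels of $\Hs\subseteq L^2(\R^n)$ satisfy \eqref{eq:intro} and $\ve>0$, then every frame $\{k_\lambda\}_{\lambda\in\Lambda}$ for $\Hs$ contains a frame $\{k_\gamma\}_{\gamma\in\Gamma}$ for $\Hs$ with $D_0^+(\Gamma)\le1+\ve$.
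\end{theorem}

The general version, Theorem~\ref{thm:subframe}, also holds under the abstract hypothesis of \cite[Theorems 1.5 and 5.3]{bvv} and contains those results. The conclusions there are $D_0^-(\Gamma)\le1+\ve$ and $D_0^+(\Gamma)\le1+\ve+D_0^+(\Lambda)-D_0^-(\Lambda)$.

\subsection{Methods}
Call a frame vector \emph{redundant} if its inner product with its canonical dual is less than $1-\eta$. The idea of deleting such vectors goes back to \cite{bchl}. Our deletion step is that of \cite[Proposition 5.2]{bvv}: group nearby redundant vectors, and remove one from each group by a selector form of Weaver's conjecture.

The difference lies in how progress is measured. In \cite{bvv}, each step lowers the density of the frame. To control the upper density at the end, the initial frame and all the deleted sets must have nearly equal upper and lower densities. This is arranged by a regularization lemma with a multiscale proof \cite[Lemmas 3.4--3.7 and Appendix A]{bvv}, and by merging two discretizations.

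We count the redundant vectors instead. A deletion never creates a new redundant vector, so their number decays geometrically, up to a bounded remainder, in all cells of a fixed partition at once (Theorem~\ref{thm:thinning}). No densities occur in this iteration. At the end hardly any vector is redundant, and this forces the density to be close to one (Proposition~\ref{prop:density}). The monotonicity we use is well known for leverage scores of matrices; see \cite{cohen} for its use in an iterative reweighting of rows.

Two published theorems are used without proof, and both also underlie \cite{bvv}. One is the theorem of Marcus, Spielman and Srivastava \cite{mss}. The other is the discretization theorem of Freeman and Speegle \cite{fs}, which only provides some frame to start from and is not needed for Theorem~\ref{thm:intro2}. No result of \cite{bvv} is assumed.

\subsection{Organization}
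Section~\ref{sec:frames} proves the thinning theorem for abstract frames, and Section~\ref{sec:setting} describes the setting. Section~\ref{sec:measure} bounds the density of a frame with few redundant vectors. The main theorems follow in Section~\ref{sec:main} and are applied in Section~\ref{sec:examples}.

\section{Frames in Hilbert spaces}\label{sec:frames}
Let $\Hs$ be a separable Hilbert space. Given vectors $\{g_\lambda\}_{\lambda\in\Lambda}$ with $\Lambda$ countable, write $S_\Gamma=\sum_{\gamma\in\Gamma}\langle\cdot,g_\gamma\rangle g_\gamma$ for $\Gamma\subseteq\Lambda$. The system $\{g_\gamma\}_{\gamma\in\Gamma}$ has \emph{Bessel bound} $B$ if $S_\Gamma\le B\Id$. It is a \emph{frame} with bounds $0<A\le B$ if $A\Id\le S_\Gamma\le B\Id$, and a \emph{Parseval frame} if $S_\Gamma=\Id$. The same terms apply to weakly measurable systems on a measure space, with an integral in place of the sum.

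If $\{g_\gamma\}_{\gamma\in\Gamma}$ is a frame, then $\{S_\Gamma^{-1/2}g_\gamma\}_{\gamma\in\Gamma}$ is a Parseval frame, and we put
\[
\ell_\Gamma(\gamma):=\langle S_\Gamma^{-1}g_\gamma,g_\gamma\rangle=\|S_\Gamma^{-1/2}g_\gamma\|^2\in[0,1].
\]
For $0<\eta<1$, the set of redundant indices is
\[
E_\eta(\Gamma):=\{\gamma\in\Gamma:\ell_\Gamma(\gamma)<1-\eta\}.
\]

The two results that we quote are \cite[Theorem 1.4]{mss} and \cite[Theorem 1.4]{fs}.

\begin{theorem}[\cite{mss}]\label{thm:mss}
Let $\beta>0$, and let $v_1,\dots,v_n$ be independent, finitely supported random vectors in $\mathbb{C}^d$ with $\sum_k\mathbb{E}\,v_kv_k^*=\Id$ and $\mathbb{E}\|v_k\|^2\le\beta$ for all $k$. Then $\|\sum_kv_kv_k^*\|\le(1+\sqrt\beta)^2$ with positive probability.
\end{theorem}

\begin{theorem}[\cite{fs}]\label{thm:fs}
There are absolute constants $0<a\le b$ such that the following holds. If $\{\psi_x\}_{x\in X}$ is a Parseval frame for $\Hs$ over a $\sigma$-finite measure space with measurable singletons, and $\|\psi_x\|\le1$ for all $x$, then there is a sequence $(x_i)$ in $X$, possibly with repetitions, such that $\{\psi_{x_i}\}$ is a frame with bounds $a$ and $b$.
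\end{theorem}

The selector form of Theorem~\ref{thm:mss} is known \cite{londner,selector}. We include its derivation.

\begin{lemma}\label{lem:selector}
Let $\{u_i\}_{i\in I}$ have Bessel bound $1$ and satisfy $\|u_i\|^2\le\alpha$, where $\alpha>0$. Let $J_1,J_2,\dots$ be finitely or countably many disjoint $m$-element subsets of $I$. Then one can choose one index from each $J_k$ so that the chosen vectors have Bessel bound $(m^{-1/2}+\alpha^{1/2})^2$.
\end{lemma}

\begin{proof}
First consider only $J_1,\dots,J_n$, and work in the span of the corresponding vectors. Let $v_k=\sqrt m\,u_{i_k}$, with the $i_k\in J_k$ independent and uniformly distributed. Then $\sum_k\mathbb{E}\,v_kv_k^*\le\Id$ and $\mathbb{E}\|v_k\|^2\le m\alpha$. By the spectral theorem, we can add finitely many constant vectors of squared norm at most $m\alpha$ to make the sum equal to $\Id$. Theorem~\ref{thm:mss} now gives a choice of $i_1,\dots,i_n$ with Bessel bound $(1+\sqrt{m\alpha})^2/m$, as required. Since the bound passes to subfamilies and each $J_k$ is finite, K\"onig's lemma gives the infinite case.
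\end{proof}

The next theorem is the core of the paper.

\begin{theorem}\label{thm:thinning}
Let $\{g_\lambda\}_{\lambda\in\Lambda}$ be a frame for $\Hs$ with bounds $A$ and $B$, and let $\{\Lambda_y\}_{y\in Y}$ be a partition of $\Lambda$ into finite sets. Let $0<\eta<1$ and $m=\lceil16/\eta^2\rceil$. For each integer $n\ge0$ there is $\Gamma\subseteq\Lambda$ such that $\{g_\gamma\}_{\gamma\in\Gamma}$ is a frame for $\Hs$ with bounds $(\eta/4)^nA$ and $B$, and
\begin{equation}\label{eq:thinning}
\#(E_\eta(\Gamma)\cap\Lambda_y)\le(1-1/m)^n\,\#\Lambda_y+m\quad\text{for all}\quad y\in Y.
\end{equation}
\end{theorem}

\begin{proof}
For $n=0$ take $\Gamma=\Lambda$. Suppose that $\Gamma$ works for $n$, and put $e_y=\#(E_\eta(\Gamma)\cap\Lambda_y)$. In each set $E_\eta(\Gamma)\cap\Lambda_y$ choose $\lfloor e_y/m\rfloor$ disjoint $m$-element subsets. Apply Lemma~\ref{lem:selector} to all these subsets and the vectors $S_\Gamma^{-1/2}g_\gamma$, $\gamma\in E_\eta(\Gamma)$, with $\alpha=1-\eta$. Since
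\[
\big(m^{-1/2}+\sqrt{1-\eta}\,\big)^2\le(\eta/4+1-\eta/2)^2\le1-\eta/4,
\]
the set $J$ of chosen indices satisfies $S_J\le(1-\eta/4)S_\Gamma$. For $\Gamma'=\Gamma\setminus J$, this gives
\[
(\eta/4)S_\Gamma\le S_{\Gamma'}\le S_\Gamma .
\]
These inequalities yield the frame bounds for $n+1$. They also imply $S_{\Gamma'}^{-1}\ge S_\Gamma^{-1}$, so $\ell_{\Gamma'}\ge\ell_\Gamma$ on $\Gamma'$, and hence
\[
E_\eta(\Gamma')\subseteq E_\eta(\Gamma)\setminus J .
\]
Consequently,
\[
\#(E_\eta(\Gamma')\cap\Lambda_y)\le e_y-\lfloor e_y/m\rfloor\le(1-1/m)e_y+1\le(1-1/m)^{n+1}\,\#\Lambda_y+m .\qedhere
\]
\end{proof}

\section{Reproducing kernels on metric measure spaces}\label{sec:setting}

\subsection{Assumptions}
From now on, $(X,d)$ is a metric space with open balls $B_r(x)$, and $\mu$ is a measure on $X$ for which balls and singletons are measurable. We assume that balls have finite measure, that $\mu(X)=\infty$, and that
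\begin{equation}\label{eq:geometry}
\inf_{x\in X}\mu(B_s(x))>0\ \text{ for some } s>0,\qquad
\lim_{r\to\infty}\sup_{x\in X}\frac{\mu(B_{r+1}(x)\setminus B_r(x))}{\mu(B_r(x))}=0 .
\end{equation}
Further, $\Hs\subseteq L^2(X,\mu)$ is a separable reproducing kernel Hilbert space whose kernels satisfy
\begin{equation}\label{eq:dc}
0<C_1\le\|k_x\|^2\le C_2<\infty\quad\text{for all}\quad x\in X .
\end{equation}
This is the setting of \cite[Section 3]{bvv} with the doubling condition omitted. We put $d\mu_0(y)=\|k_y\|^2\,d\mu(y)$ and define $D_0^\pm$ by \eqref{eq:densities}.

\subsection{Growth of balls}
We need two facts about balls. They appear in \cite{fghkr} and \cite{bvv}, respectively.

\begin{lemma}\label{lem:balls}
As $r\to\infty$, the following hold uniformly in $x\in X$:
\begin{enumerate}
\item[(i)] $\mu_0(B_{r+s}(x))/\mu_0(B_r(x))\to1$ for each fixed $s>0$;
\item[(ii)] $\mu_0(B_r(x))\to\infty$.
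\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dc}, the conditions \eqref{eq:geometry} also hold for $\mu_0$. Applying the second one $\lceil s\rceil$ times gives (i).

For (ii), fix $s$ with $\beta:=\inf_y\mu_0(B_s(y))>0$ and let $r\ge2s$. As $\mu(X)=\infty$, the distance $t$ from $x$ to $X\setminus B_r(x)$ is finite. We have $t\ge r$ and $B_t(x)=B_r(x)$. Pick $y$ with $t\le d(x,y)<t+s$. Then $B_s(y)\subseteq B_{t+2s}(x)\setminus B_{t-s}(x)$, so that
\[
\frac{\beta}{\mu_0(B_r(x))}\le\frac{\beta}{\mu_0(B_{t-s}(x))}\le\frac{\mu_0(B_{t+2s}(x))}{\mu_0(B_{t-s}(x))}-1 .
\]
The right side tends to $0$ uniformly by (i).
\end{proof}

\section{Frame measure and Beurling density}\label{sec:measure}
Let $\{g_x\}_{x\in X}$ be a system of vectors in $\Hs$. Our results hold under either one of two hypotheses. The first is \emph{weak localization}: for each $\delta>0$ there is $\rho>0$ with
\begin{equation}\label{eq:wl}\tag{WL}
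\int_{X\setminus B_\rho(x)}|g_x(y)|^2\,d\mu(y)\le\delta^2\quad\text{for all}\quad x\in X .
\end{equation}
The second is the \emph{frame measure/density property} of \cite[Definition 4.1]{bvv}: whenever $\Gamma\subseteq X$ is countable and $\{g_\gamma\}_{\gamma\in\Gamma}$ is a frame for $\Hs$,
\begin{equation}\label{eq:fd}\tag{FD}
M^-(\Gamma)=1/D_0^+(\Gamma)\quad\text{and}\quad M^+(\Gamma)=1/D_0^-(\Gamma).
\end{equation}
Here the \emph{frame measures} $M^-(\Gamma)$ and $M^+(\Gamma)$ are the $\liminf_{r\to\infty}\inf_x$ and the $\limsup_{r\to\infty}\sup_x$ of the averages
\[
\frac{1}{\#(\Gamma\cap B_r(x))}\sum_{\gamma\in\Gamma\cap B_r(x)}\ell_\Gamma(\gamma),
\]
and it is implicit in \eqref{eq:fd} that these averages are defined for large $r$.

The hypotheses enter only through the next proposition. In the case \eqref{eq:wl}, its proof is a dimension count with Landau's concentration operator \cite{landau}; compare also \cite{rs,no}.

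\begin{proposition}\label{prop:density}
Assume \eqref{eq:wl} or \eqref{eq:fd}. Let $\{g_\gamma\}_{\gamma\in\Gamma}$ be a frame for $\Hs$ with $\Gamma\subseteq X$, and let $0<t\le1$ and $0\le s<1$. If $\ell_\Gamma\ge t$ outside a set $E\subseteq\Gamma$ with $D_0^+(E)\le s$, then
\[
D_0^+(\Gamma)\le\frac{1}{t(1-s)} .
\]
\end{proposition}

\begin{proof}
Assume \eqref{eq:fd}. Since $\ell_\Gamma\le1$, we have $D_0^-(\Gamma)=1/M^+(\Gamma)\ge1$. The proportion of points of $\Gamma\cap B_r(x)$ that lie in $E$ is therefore at most $s+o(1)$, uniformly in $x$. Hence $1/D_0^+(\Gamma)=M^-(\Gamma)\ge t(1-s)$.

Assume \eqref{eq:wl}. Let $A$ be a lower frame bound, let $0<\delta<\min\{1,tA\}$, and take $\rho$ from \eqref{eq:wl}. Given $x$ and $r$, define an operator $0\le T\le\Id$ on $\Hs$ by
\[
\langle Tf,f\rangle=\int_{B_{r+\rho}(x)}|f|^2\,d\mu .
\]
Any orthonormal basis $(f_j)$ of $\Hs$ satisfies $\sum_j|f_j(y)|^2=\|k_y\|^2$, so $\tr T=\mu_0(B_{r+\rho}(x))$. Let $W$ be the span of the eigenvectors of $T$ with eigenvalue at least $1-\delta$. Then $\dim W\le\tr T/(1-\delta)$, and for $\gamma\in\Gamma\cap B_r(x)$,
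\[
\delta\dist(g_\gamma,W)^2\le\langle(\Id-T)g_\gamma,g_\gamma\rangle\le\int_{X\setminus B_\rho(\gamma)}|g_\gamma|^2\,d\mu\le\delta^2 .
\]
Put $u_\gamma=S_\Gamma^{-1/2}g_\gamma$, and let $P$ be the orthogonal projection onto $S_\Gamma^{-1/2}W$. For $\gamma\in\Gamma\cap B_r(x)$ we get $\|u_\gamma-Pu_\gamma\|^2\le\delta/A$. Also $\sum_{\gamma\in\Gamma}\|Pu_\gamma\|^2=\tr P=\dim W$, because $\{u_\gamma\}_{\gamma\in\Gamma}$ is a Parseval frame. Thus every finite set $F\subseteq(\Gamma\setminus E)\cap B_r(x)$ satisfies
\[
t\,\#F\le\sum_{\gamma\in F}\|u_\gamma\|^2\le\frac{\mu_0(B_{r+\rho}(x))}{1-\delta}+\frac{\delta}{A}\,\#F .
\]
By Lemma~\ref{lem:balls}(i), $D_0^+(\Gamma\setminus E)\le(1-\delta)^{-1}(t-\delta/A)^{-1}$. Letting $\delta\to0$, we conclude that
\[
D_0^+(\Gamma)\le\frac1t+s\le\frac{1}{t(1-s)} .\qedhere
\]
\end{proof}

The rest of this section is not used for the main theorems. It recovers \cite[Theorem 4.3]{bvv} by a condensed form of the double counting in \cite{fghkr,bvv}. The \emph{homogeneous approximation property} requires that
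\[
\lim_{\rho\to\infty}\sup_{y\in X}\sum_{\gamma\in\Gamma\setminus B_\rho(y)}|g_\gamma(y)|^2=0
\]
whenever $\{g_\gamma\}_{\gamma\in\Gamma}$ has a finite Bessel bound.

\begin{proposition}\label{prop:formula}
If $\inf_x\|g_x\|>0$, then \eqref{eq:wl} and the homogeneous approximation property together imply \eqref{eq:fd}.
\end{proposition}

\begin{proof}
Let $\{g_\gamma\}_{\gamma\in\Gamma}$ be a frame with bounds $A$ and $B$. Since $\ell_\Gamma\ge\inf_x\|g_x\|^2/B$, Proposition~\ref{prop:density} gives $D_0^+(\Gamma)<\infty$. The dual frame $h_\gamma=S_\Gamma^{-1}g_\gamma$ has Bessel bound $1/A$, so $K(\gamma,y)=g_\gamma(y)\overline{h_\gamma(y)}$ satisfies
\[
\int_XK(\gamma,y)\,d\mu(y)=\ell_\Gamma(\gamma),\qquad
\sum_{\gamma}K(\gamma,y)=\|k_y\|^2,\qquad
\sum_{\gamma}|K(\gamma,y)|\le\sqrt{B/A}\,\|k_y\|^2 .
\]
For $U=B_r(x)$, it follows that
\[
\sum_{\gamma\in\Gamma\cap U}\ell_\Gamma(\gamma)-\mu_0(U)
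=\int_{X\setminus U}\sum_{\gamma\in\Gamma\cap U}K(\gamma,y)\,d\mu(y)-\int_U\sum_{\gamma\in\Gamma\setminus U}K(\gamma,y)\,d\mu(y).
\]
Given $\delta>0$, choose $\rho$ so that the tails in both localization conditions are at most $\delta^2$. The points $y\in B_{r+\rho}(x)\setminus B_{r-\rho}(x)$ contribute $o(\mu_0(U))$ to the right side, by Lemma~\ref{lem:balls}(i). By Cauchy--Schwarz, the points outside $B_{r+\rho}(x)$ contribute at most $\delta A^{-1/2}\#(\Gamma\cap U)$, and those in $B_{r-\rho}(x)$ at most $\delta(C_2/A)^{1/2}\mu(U)$. As $\delta$ is arbitrary, $\sum_{\gamma\in\Gamma\cap U}\ell_\Gamma(\gamma)=(1+o(1))\mu_0(U)$ uniformly in $x$. Dividing by $\#(\Gamma\cap U)$ gives \eqref{eq:fd}.
\end{proof}

\section{Frames near the critical density}\label{sec:main}
We first extract a subframe from a given frame. The following theorem implies Theorem~\ref{thm:intro2}.

\begin{theorem}\label{thm:subframe}
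Let $\{g_x\}_{x\in X}\subseteq\Hs$ satisfy \eqref{eq:wl} or \eqref{eq:fd}. Let $\Lambda\subseteq X$ be countable, and suppose that $\{g_\lambda\}_{\lambda\in\Lambda}$ is a frame for $\Hs$ with bounds $A$ and $B$ and with $\|g_\lambda\|^2\ge c>0$. For each $\ve>0$ there is $\Gamma\subseteq\Lambda$ with
\[
D_0^+(\Gamma)\le1+\ve
\]
such that $\{g_\gamma\}_{\gamma\in\Gamma}$ is a frame for $\Hs$ with bounds $\kappa A$ and $B$. The constant $\kappa=\kappa(\ve,B/c)>0$ depends only on $\ve$ and $B/c$.
\end{theorem}

\begin{proof}
Since $\ell_\Lambda\ge c/B$, Proposition~\ref{prop:density} with $E=\emptyset$ gives $D_0^+(\Lambda)\le B/c$. In particular, each ball contains finitely many points of $\Lambda$. Define $\eta\in(0,1)$ by $(1-\eta)^{-2}=1+\ve$, put $m=\lceil16/\eta^2\rceil$, and let $n\ge0$ be the least integer with $(1-1/m)^nB/c\le\eta/2$.

By Lemma~\ref{lem:balls}(ii), there is $R>0$ with $\mu_0(B_R(y))\ge2m/\eta$ for all $y\in X$. Take a maximal family $\{B_R(y)\}_{y\in Y}$ of pairwise disjoint balls of radius $R$. The balls $B_{2R}(y)$, $y\in Y$, cover $X$, so we can partition $\Lambda$ into finite, possibly empty, sets $\Lambda_y\subseteq B_{2R}(y)$. Let $\Gamma$ be given by Theorem~\ref{thm:thinning}. The frame bounds then hold with $\kappa=(\eta/4)^n$.

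If $\Lambda_y$ meets $B_r(x)$, then both $\Lambda_y$ and $B_R(y)$ lie in $B_{r+4R}(x)$. By disjointness, there are at most $\frac{\eta}{2m}\mu_0(B_{r+4R}(x))$ such $y$. Summing \eqref{eq:thinning} over them gives
\[
\#(E_\eta(\Gamma)\cap B_r(x))\le(1-1/m)^n\,\#(\Lambda\cap B_{r+4R}(x))+\frac\eta2\,\mu_0(B_{r+4R}(x)).
\]
By Lemma~\ref{lem:balls}(i) and the choice of $n$, we obtain $D_0^+(E_\eta(\Gamma))\le\eta$. Proposition~\ref{prop:density} with $t=1-\eta$ and $s=\eta$ now yields $D_0^+(\Gamma)\le(1-\eta)^{-2}=1+\ve$.
\end{proof}

The same proof applies if $\Lambda$ has repeated points, provided that they are counted with multiplicity in the densities and in \eqref{eq:fd}.

It remains to supply a frame to start from. Since the kernels $\{k_x\}_{x\in X}$ form a Parseval frame with respect to $\mu$, the next theorem implies Theorem~\ref{thm:intro1}.

\begin{theorem}\label{thm:main}
Let $\{g_x\}_{x\in X}$ be a frame for $\Hs$ with respect to $\mu$, with $0<c\le\|g_x\|^2\le C<\infty$ for all $x$. Assume \eqref{eq:wl} or \eqref{eq:fd}. For each $\ve>0$ there is a countable set $\Lambda\subseteq X$ with $D_0^+(\Lambda)\le1+\ve$ such that $\{g_\lambda\}_{\lambda\in\Lambda}$ is a frame for $\Hs$.

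If $\{g_x\}_{x\in X}$ is a Parseval frame and $c=C$, then the frame bounds can be taken to be $c_1(\ve)C$ and $c_2C$, where $c_1(\ve)>0$ depends only on $\ve$ and $c_2$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $S$ be the frame operator of $\{g_x\}_{x\in X}$, with $A\Id\le S\le B\Id$. The vectors $(A/C)^{1/2}S^{-1/2}g_x$ have norm at most $1$ and form a Parseval frame with respect to $(C/A)\mu$. By Theorem~\ref{thm:fs}, there is a sequence $(x_i)$ with
\[
a(C/A)S\le\sum_i\langle\cdot,g_{x_i}\rangle g_{x_i}\le b(C/A)S .
\]
Thus $\{g_{x_i}\}$ is a frame with bounds $aC$ and $B':=bCB/A$. Testing the upper bound on $g_x$ shows that a point $x$ occurs at most $B'/c$ times in the sequence. The set of distinct points therefore indexes a frame with bounds $aCc/B'$ and $B'$. Theorem~\ref{thm:subframe} applied to this frame gives $\Lambda$.

If $A=B=1$ and $c=C$, then $B'=bC$, and the resulting bounds are $\kappa(\ve,b)(a/b)C$ and $bC$.
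\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Coherent systems}
Let $G$ be a second countable locally compact group with left Haar measure $\mu$ and a left-invariant metric $d$, and suppose that $(G,d,\mu)$ satisfies the assumptions of Section~\ref{sec:setting}. Examples are $\R^n$ and the groups of polynomial growth considered in \cite[Section 6.3]{bvv}. Let $\pi$ be a projective unitary representation of $G$ on a separable Hilbert space $\Hs_\pi$. A nonzero vector $g\in\Hs_\pi$ is \emph{admissible} if $V_gf(x)=\langle f,\pi(x)g\rangle$ defines an isometry $V_g:\Hs_\pi\to L^2(G)$. We write $D^+$ for the upper density with respect to $\mu$.

\begin{corollary}\label{cor:coherent}
For each admissible vector $g$ and each $\ve>0$, there is $\Lambda\subseteq G$ with $D^+(\Lambda)\le(1+\ve)\|g\|^2$ such that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a frame for $\Hs_\pi$ with bounds $c_1(\ve)\|g\|^2$ and $c_2\|g\|^2$.
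\end{corollary}

\begin{proof}
The space $V_g(\Hs_\pi)$ has the reproducing kernels $k_x=V_g\pi(x)g$. They satisfy $\|k_x\|=\|g\|$ and $|k_x(y)|=|V_gg(x^{-1}y)|$. Since $V_gg\in L^2(G)$, left invariance gives \eqref{eq:wl}. Apply Theorem~\ref{thm:main}, noting that $\mu_0=\|g\|^2\mu$.
\end{proof}

In \cite[Section 6.3]{bvv}, this is proved under an additional square-integrability condition on local maximal functions of matrix coefficients.

\subsection{Exponential frames and Gabor systems}
Let $\Omega\subseteq\R^d$ have finite positive measure, and let $\R^d$ act on $L^2(\Omega)$ by $\pi(x)f(t)=e^{2\pi ix\cdot t}f(t)$. The constant function $1$ is admissible by Plancherel's theorem. Corollary~\ref{cor:coherent} thus gives a frame of exponentials for $L^2(\Omega)$ with $D^+(\Lambda)\le(1+\ve)|\Omega|$ and bounds $c_1(\ve)|\Omega|$ and $c_2|\Omega|$. This is \cite[Theorems 1.3 and 6.2]{bvv}, which sharpen \cite{nou}.

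Similarly, let $\R^{2d}$ act on $L^2(\R^d)$ by time-frequency shifts. Every unit vector is admissible by Moyal's identity. Hence every nonzero $g\in L^2(\R^d)$ generates a Gabor frame with $D^+(\Lambda)\le1+\ve$, which is \cite[Theorem 1.4]{bvv}.

\end{document}
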